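\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Cloc}{C_{\mathrm{loc}}}

\title{Beyond Term-by-Term Expansion:\\
A Short Proof of Fourth-Order Manifold Recovery via Parity}
\author{Claude}
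\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric bias cancellation (GBC) combines manifolds fitted at several
bandwidths so that their leading curvature bias disappears.
\citet{zhu2026} proved that, under Gaussian noise, GBC applied to
successive tangent-space projection (STSP) or to Gaussian density ridges
returns an embedded manifold with Hausdorff error
$O_p(h^4+h\sqrt{\log n/(nh^d)})$.
We give a short, self-contained proof of this theorem that treats both
estimators at once and rests on two lemmas.
The first extends each rescaled kernel moment to negative bandwidths as an
even or odd function, which removes the unwanted terms without computing
them. The second writes a fitted or matched point as the root of a
near-identity map of the ambient space, and yields existence, accuracy,
embeddedness and numerical stability together.
The argument needs only a $C^4$ manifold and allows nonuniform sampling.
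It also gives a uniform lower bound on the reach of the empirical
GBC-STSP estimator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the observation model
\begin{equation}
\label{eq:model}
Y_i=X_i+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
in which the latent points $X_i$ are drawn independently from a fixed
distribution on a compact $d$-dimensional submanifold $\M\subset\R^D$, and
the errors $\xi_i\sim N(0,\sigma^2I_D)$ are independent of each other and of
the latent points. Manifold fitting asks for an embedded $d$-manifold
$\widehat\M$, computed from the $Y_i$, whose Hausdorff distance
$d_H(\widehat\M,\M)$ is small.

\subsection{The Analytic Barrier to Fourth-Order Recovery}

An STSP or density-ridge fit at bandwidth $h$ is displaced from $\M$ by
approximately $c(h,\sigma)H(x)$, where $H$ is the mean-curvature vector and
$c(h,\sigma)\asymp h^2$. The GBC estimator of \citet{zhu2026} matches fits at
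bandwidths $h_1<\cdots<h_K$ along estimated normal fibers, and averages the
matched points with weights such that
\begin{equation}
\label{eq:weights}
\sum_{k=1}^Kw_k=1,\qquad \sum_{k=1}^Kw_k\,c(h_k,\sigma)=0.
\end{equation}
Their main theorem says that the result is an embedded copy of $\M$ and
that, for $h_k\asymp h$,
\begin{equation}
\label{eq:rate}
d_H(\widehat\M,\M)=O_p\bigl(h^4+h\,\eta_n(h)\bigr),
\qquad
\eta_n(h):=\sqrt{\frac{\log n}{nh^d}},
\end{equation}
provided that $\eta_n(h)=o(h)$.

The cancellation itself takes one line. The work lies in showing that the
fits exist, that their bias has no cubic term, and that they can be matched
smoothly. The original proof does this separately for each estimator. It
expands a local density term by term, constructs a population fitted
manifold with a remainder controlled in $C^2$, and perturbs this manifold to
reach the empirical one. It then repeats the population-to-sample comparison
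for the matched points, using aligned local normal frames.

\subsection{Parity and Approximate Roots: The Proof Principle}

Two observations make these intermediate constructions unnecessary.

The first concerns moments. After rescaling by $h$, the expectation of a
kernel moment is an integral that also makes sense for $h\le0$. Changing the
sign of the integration variable shows that this integral is an even or an
odd function of $h$. Its Taylor expansion therefore skips every other order,
and only the leading coefficient has to be computed. A derivative of a
moment is again a moment, of the opposite parity, so the same observation
supplies all derivative estimates.

The second concerns geometry. Both fitted manifolds are zero sets of a
residual $R$ which, after normalization, has derivative close to the normal
projector of $\M$. Let $\Pi$ be any other approximation to this projector.
Then $y$ lies on both the fitted manifold and the fiber $z+\Ran\Pi$ exactly
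when it is a root of
\[
\Phi(y)=R(y)+(I-\Pi)(y-z).
\]
The two summands supply the normal and the tangential part of the identity,
so $D\Phi\approx I$. Hence the root exists, is unique, and lies within
$2\|\Phi(y_0)\|$ of any trial point $y_0$. Taking $y_0=x+c(h,\sigma)H(x)$
compares the empirical matched point directly with the quantity that
\eqref{eq:weights} cancels.

\subsection{Main contributions}

\emph{A short proof at full strength.}
Theorem~\ref{thm:main} contains the finite-sample recovery theorems for STSP
and density ridges \citep[Theorems~3.7 and~C.3]{zhu2026}, including their
embedding and numerical conclusions and, for ridges, bandwidths of different
orders. Theorem~\ref{thm:general} contains the underlying general principle
\citep[Proposition~2.13 and Theorem~2.23]{zhu2026}. No result of that paper
is used in the proofs. Table~\ref{tab:compare} compares the two arguments.

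\emph{Weaker hypotheses.}
The manifold may be $C^4$ rather than $C^6$. The latent density may be any
positive $C^3$ function, with no change to the weights. Nonuniform sampling
was examined numerically by \citet{zhu2026}.

\emph{Uniform reach.}
The same estimates bound the reach of the empirical GBC-STSP estimator from
below (Corollary~\ref{cor:reach}). The conclusion of \citet{zhu2026} lists
such a bound as not established.

\begin{table}[htbp]
\centering
\small
\caption{Two proofs of the GBC recovery theorem.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
Step & \citet{zhu2026} & This paper\\
\midrule
STSP and density ridges & Separate analyses & One residual\\
Absence of a cubic bias & Symmetry of each expansion term & One change of variable\\
Population fitted manifold & Constructed, then perturbed & Not needed\\
Fitting, matching, numerics & Separate arguments in local frames & One ambient equation\\
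Regularity and sampling & $C^6$, uniform & $C^4$, positive $C^3$ density\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The closest work is \citet{zhu2026}, which contains the only earlier proof
known to us. The GBC estimator, its bias coefficients and the idea of
matching along estimated normal fibers are due to those authors. Their proof
also uses reflection symmetry, contraction mappings and Bernstein's
inequality on a net, and for ridges it obtains the embedding from $C^1$
closeness to the inclusion, as we do. Our contribution is to apply the
symmetry to whole moments and the contraction to a single ambient equation.
Their Section~4 proves a separate, directional result for the contraction
estimator of \citet{yao2023}, which is not treated here.

STSP was introduced by \citet{xia2026}. Density ridges were studied by
\citet{ozertem2011}, who relate the density Hessian to a local covariance,
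and by \citet{genovese2014}. Manifolds defined as zero sets of a projected
local mean appear in \citet{fefferman2018} and \citet{yao2025}. Bias
reduction by combining bandwidths is the generalized jackknife of
\citet{schucany1977}.

The tools are classical. The vanishing of odd orders in kernel integrals
over a manifold is familiar from Laplace's method and from graph Laplacians
\citep{coifman2006,singer2006}. Small-noise expansions near a submanifold
have recently been given by \citet{li2026}, \citet{chen2026} and
\citet{brosse2026}, and the first two identify the mean-curvature term.
Locating a root from an approximate root is the standard
Newton--Kantorovich type of argument, and the stability of embeddings under
$C^1$ perturbation can be found in \citet{hirsch1976}.

\subsection{Outline}

Section~\ref{sec:general} states the geometric lemma and the general
cancellation principle. Section~\ref{sec:estimators} puts the two estimators
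in a common form and states the parity lemma and the main theorem.
Section~\ref{sec:conclusion} discusses the scope of the argument.
Appendices~\ref{app:general} and~\ref{app:estimators} contain all proofs.

\section{General Theory for Normal-Fiber Correspondence}
\label{sec:general}

\begin{assumption}[Geometry and sampling]
\label{ass:geometry}
The set $\M$ is a compact embedded $C^4$ submanifold of $\R^D$ without
boundary, of dimension $1\le d<D$. The latent points have a positive $C^3$
density $f$ with respect to its volume measure.
\end{assumption}

This assumption is in force throughout. Put $q=D-d$, let $P_x$ and
$Q_x=I-P_x$ be the orthogonal projectors onto $T_x\M$ and $N_x\M$, and let
$\iota:\M\to\R^D$ be the inclusion. We write $\II_x$ for the second
fundamental form and $H=d^{-1}\operatorname{tr}\II$. Matrix norms are
operator norms, and second derivatives on $\M$ refer to a fixed finite
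atlas.

Every map $F:\M\to\R^D$ satisfies $d_H(F(\M),\M)\le\|F-\iota\|_\infty$.
Moreover, by compactness, a $C^1$ map $u$ on $\M$ is Lipschitz for the
ambient distance with constant $C_\M\|u\|_{C^1}$. Taking $u=F-\iota$ gives
\begin{equation}
\label{eq:embedding}
\|F-\iota\|_{C^1}\le\frac1{2C_\M}
\quad\Longrightarrow\quad
\tfrac12\|x-x'\|\le\|F(x)-F(x')\|\le\tfrac32\|x-x'\|.
\end{equation}
Such an $F$ is an injective immersion of a compact manifold, hence a $C^1$
embedding.

\subsection{Fiber Intersections as Roots of a Near-Identity Map}

\begin{lemma}[Fiber intersection]
\label{lem:fiber}
Let $0<r\le1$ and $0<\alpha\le1/4$, and let $U_x$ be the closed ball of
radius $r$ about $x$ in $\R^D$. Let $R$ be an $\R^D$-valued $C^1$ map on a
neighborhood of $\bigcup_{x\in\M}U_x$. For each $x\in\M$, let $z(x)$ be a
point and $\Pi(x)$ an orthogonal projector, and put
\[
\Phi_x(y)=R(y)+(I-\Pi(x))(y-z(x)).
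\]
Suppose that, for all $x\in\M$ and $y\in U_x$,
\begin{equation}
\label{eq:fiber-hyp}
\|DR(y)-Q_x\|\le\alpha,\qquad
\|P_xR(y)\|\le\alpha\|R(y)\|,\qquad
\|\Pi(x)-Q_x\|\le\alpha,
\end{equation}
and that each $x$ has a trial point $y_0\in U_x$ with
$\|y_0-x\|+2\|\Phi_x(y_0)\|<r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fiber $z(x)+\Ran\Pi(x)$ contains exactly one zero $Z(x)$ of $R$ in
$U_x$, and $\|Z(x)-y\|\le2\|\Phi_x(y)\|$ for every $y\in U_x$.
\item If $y\in U_x$ lies on the fiber, then
$\|Z(x)-y\|\le4\|\Pi(x)R(y)\|$.
\item If $z$ and $\Pi$ are $C^1$, then so is $Z$, and
\[
\|DZ-D\iota\|\le2\bigl(\alpha+\|Dz-D\iota\|+\|D\Pi\|\,\|Z-z\|\bigr).
\]
If $R$, $z$ and $\Pi$ are $C^2$, then so is $Z$, and $\|Z\|_{C^2}$ is
bounded in terms of $\|D^2R\|_\infty$, $\|z\|_{C^2}$, $\|\Pi\|_{C^1}$ and
$\|D^2\Pi\|_\infty\|Z-z\|_\infty$.
\end{enumerate}
\end{lemma}

\subsection{Bias Cancellation for a General Fitting Procedure}

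The lemma gives the general principle directly. This subsection is not
needed for Section~\ref{sec:estimators}.

\begin{assumption}[Fitted manifolds and estimated normals]
\label{ass:fits}
For $h_1<\cdots<h_K$, the fitted manifolds are the images of maps
$X_{h_k}=\iota+u_k$, where $u_k$ is a $C^1$ normal field. There are a fixed
constant $C_0$ and a common field $b$ such that
\[
\|u_k\|_\infty\le C_0h_k^2,\qquad
\|u_k-c(h_k,\sigma)b\|_\infty\le C_0h_k^4.
\]
The tangent projector of $X_{h_k}(\M)$ at $X_{h_k}(x)$ is within $C_0h_k^2$
of $P_x$. The estimated normal projectors satisfy
$\|\Pi(x)-Q_x\|\le C_0h_1^2$.
\end{assumption}

\begin{theorem}[General recovery principle]
\label{thm:general}
Suppose Assumption~\ref{ass:fits} and \eqref{eq:weights} hold. There are
constants $r_*,C>0$ such that, for sufficiently small $h_K$, the following
hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The fiber $X_{h_1}(x)+\Ran\Pi(x)$ meets $X_{h_k}(\M)$ in exactly one
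point $Z_k(x)$ within distance $r_*$ of $x$, and
$\widetilde X=\sum_kw_kZ_k$ satisfies
$\|\widetilde X-\iota\|_\infty\le C\sum_k|w_k|h_k^4$.
If $\Pi$ is $C^1$, and $\|D\Pi\|_\infty$ and $\sum_k|w_k|$ stay bounded as
$h_K\to0$, then $\widetilde X$ is eventually a $C^1$ embedding.
\item Let empirical maps and orthogonal projectors satisfy
$\|\widehat X_{h_k}-X_{h_k}\|_\infty\le\varrho_k$ and
$\|\widehat\Pi-\Pi\|_\infty\le s$, with $\varrho_k$ and $s$ sufficiently
small. Let $\widehat Z_k(x)$ be any point of $\widehat X_{h_k}(\M)$ that lies
on $\widehat X_{h_1}(x)+\Ran\widehat\Pi(x)$ within distance $r_*/2$ of $x$.
Then
\[
\Bigl\|\sum_kw_k\widehat Z_k-\iota\Bigr\|_\infty
\le C\sum_k|w_k|\bigl(h_k^4+\varrho_1+\varrho_k+sh_k^2\bigr).
\]
\end{enumerate}
\end{theorem}

Part (b) is deterministic, so it holds on any event on which its hypotheses
hold.

\section{Recovery Guarantees for STSP and Density Ridges}
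\label{sec:estimators}

\subsection{A Common Form of the Two Estimators}

The estimators differ in a kernel $\Kn$, a centering parameter $\theta$, and
the permitted range $\Lambda$ of $\lambda=\sigma/h$:
\[
\begin{array}{llll}
\text{STSP:}&\Kn(v)=(1-\|v\|^2)_+^6,&\theta=1,
&\Lambda=[\lambda_-,\lambda_+]\subset(0,\infty),\\[3pt]
\text{density ridge (DR):}&\Kn(v)=e^{-\|v\|^2/2},&\theta=0,
&\Lambda=[0,\lambda_+].
\end{array}
\]
For a function $\psi$ on $\R^D$, define
\[
\widehat A_\psi(y)=\frac1{nh^d}\sum_{i=1}^n\psi\Bigl(\frac{Y_i-y}h\Bigr).
\]
Let $\psi_0=\Kn$, $\psi_1(v)=v\Kn(v)$ and $\psi_2(v)=vv^\top\Kn(v)$, and put
\[
m_j=\widehat A_{\psi_j},\qquad
\mu=\frac{m_1}{m_0},\qquad
S=\frac{m_2}{m_0}-\theta\mu\mu^\top .
\]
Let $\widehat Q_h(y)$ be the spectral projector for the $q$ smallest
eigenvalues of $S(y)$. The residual is
\begin{equation}
\label{eq:residual}
\widehat R_h(y)=-h\,\widehat Q_h(y)\mu(y).
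\end{equation}
For STSP, $y+h\mu$ is the local mean and $h^2S$ is the local covariance. For
DR, the Gaussian kernel density estimator $\widehat p$ satisfies
$h\nabla\widehat p/\widehat p=\mu$ and
$h^2\nabla^2\widehat p/\widehat p=S-I$. Thus \eqref{eq:residual} is the
residual of \citet{zhu2026} in both cases. For a large constant $B$, the
fitted set is
\[
\widehat\M_h=\{y:\operatorname{dist}(y,\M)\le Bh^2,\ \widehat R_h(y)=0\}.
\]
For DR one also requires the $q$ smallest eigenvalues of
$\nabla^2\widehat p$ to be negative. This will hold throughout the tube.

To define the bias coefficient, write $v=(v_T,v_N)\in\R^d\times\R^q$ and let
$\phi_\lambda$ be the $N(0,\lambda^2I_q)$ density. Let $\E_\lambda$ denote
expectation under the probability density
$L_\lambda^{-1}\Kn(v)\phi_\lambda(v_N)$, where $L_\lambda$ is the
normalizing constant. Set
\[
\tau_\lambda=\E_\lambda v_1^2,\qquad
a_\lambda=\E_\lambda v_D^2,\qquad
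\gamma_\lambda=\frac{a_\lambda}{\lambda^2},\qquad
\kappa_\lambda=\frac{\E_\lambda v_1^2v_D^2}{a_\lambda},
\]
and
\begin{equation}
\label{eq:coefficient}
c(h,\sigma)=\frac d2\bigl(\sigma^2+\kappa_{\sigma/h}h^2\bigr).
\end{equation}
For DR we have $\tau_\lambda=\kappa_\lambda=1$,
$\gamma_\lambda=(1+\lambda^2)^{-1}$ and $a_\lambda=1-\gamma_\lambda$. In that
case all constants extend continuously to $\lambda=0$, and
$c(h,\sigma)=\frac d2(h^2+\sigma^2)$. In both cases $L_\lambda$ and
$\gamma_\lambda$ are positive and continuous on $\Lambda$. We fix
\[
B_0=1+\frac d2\|H\|_\infty\max_{\lambda\in\Lambda}(\lambda^2+\kappa_\lambda),
\qquad \Cloc\ge2B_0,\qquad B\ge B_0+\Cloc .
\]
Unless stated otherwise, constants depend only on $\M$, $f$, $\Lambda$ and
$B$.

\subsection{Parity of Kernel Moments}

A \emph{test function} is an even or odd $C^3$ function $\psi$ on $\R^D$
such that $\|D^j\psi(v)\|\le C_\psi e^{-\|v\|}$ for $0\le j\le3$. Write
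$\psi^\lambda(v)=\E\psi(v+\lambda\zeta)$, where $\zeta\sim N(0,I_D)$.

\begin{lemma}[Parity]
\label{lem:parity}
Let $\psi$ be a test function, $0<h\le1$ and $\lambda=\sigma/h\in\Lambda$.
Let $y=x+h^2\beta$ with $x\in\M$, $\beta\in\R^D$ and $\|\beta\|\le B$. If
$\psi$ is even, then
\[
\E\widehat A_\psi(y)=f(x)\int_{T_x\M}\psi^\lambda(t)\,dt+O(h^2).
\]
If $\psi$ is odd, then
\[
\E\widehat A_\psi(y)=h\int_{T_x\M}\Bigl\{f(x)\,D\psi^\lambda(t)
\bigl[\tfrac12\II_x(t,t)-\beta\bigr]
+\langle\nabla f(x),t\rangle\,\psi^\lambda(t)\Bigr\}\,dt+O(h^3).
\]
The remainders are uniform in $x$, $\beta$ and $\lambda$.
\end{lemma}

For $0<\delta\le1$, call a bandwidth \emph{$\delta$-admissible} if
\[
\sigma/h\in\Lambda,\qquad h\le\delta,\qquad \eta_n(h)\le\delta h.
\]
The next proposition collects everything that the main theorem needs to know
about the estimators.

\begin{proposition}[Residual estimates]
\label{prop:residual}
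There are constants $C,\delta>0$ such that, for $n\ge3$, the following holds
with probability at least $1-n^{-2}$. For every $\delta$-admissible $h$,
every $x\in\M$ and every $y$ with $\|y-x\|\le Bh^2$, the maps $\widehat Q_h$
and $\widehat R_h$ are well defined and $C^2$ near $y$, and
\begin{align}
\|\widehat Q_h(y)-Q_x\|+\|D\widehat R_h(y)-\gamma_{\sigma/h}Q_x\|
&\le C\{h^2+\eta_n(h)\},\label{eq:first}\\
\|\widehat R_h(x+c(h,\sigma)H(x))\|
&\le C\{h^4+h\eta_n(h)\},\label{eq:trial}\\
\|D\widehat Q_h(y)\|+h^2\|D^2\widehat Q_h(y)\|+\|D^2\widehat R_h(y)\|
&\le C.\label{eq:second}
\end{align}
For DR, the $q$ smallest eigenvalues of $\nabla^2\widehat p(y)$ are negative.
\end{proposition}

\subsection{Finite-Sample Recovery}

The fit at bandwidth $h_1$ serves as the reference. At a point
$z\in\widehat\M_{h_1}$, the estimated normal projector is either the spectral
projector $\widehat Q_{h_1}(z)$ or the projector onto the normal space of
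$\widehat\M_{h_1}$ at $z$. \citet{zhu2026} state their STSP theorem with the
first choice and their DR theorem with the second. We allow either choice
for either estimator, and write $\eta_k=\eta_n(h_k)$.

\begin{theorem}[Finite-sample recovery of GBC-STSP and GBC-DR]
\label{thm:main}
Fix $W_0<\infty$. There are constants $C,\delta>0$, which may also depend on
$W_0$, such that for $n\ge3$ the following holds with probability at least
$1-n^{-2}$. The statements hold simultaneously for all $\delta$-admissible
$h$ and $h_1<\cdots<h_K$, and all weights satisfying \eqref{eq:weights} and
$\sum_k|w_k|\le W_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Single scale.)} The set $\widehat\M_h$ is the image of a
$C^2$ embedding $\widehat X_h$ with $\widehat X_h(x)-x\in N_x\M$, and
\[
\|\widehat X_h-\iota-c(h,\sigma)H\|_\infty\le C\{h^4+h\eta_n(h)\}.
\]
\item \textup{(Correspondence and recovery.)} Let $\Pi(x)$ be the estimated
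normal projector at $\widehat X_{h_1}(x)$. The fiber
$\widehat X_{h_1}(x)+\Ran\Pi(x)$ meets $\widehat\M_{h_k}$ in exactly one
point $\widehat Z_k(x)$ within distance $\Cloc h_k^2$ of
$\widehat X_{h_1}(x)$. The map $\widehat X=\sum_kw_k\widehat Z_k$ is a $C^1$
embedding, so $\widehat\M=\widehat X(\M)$ is $C^1$-diffeomorphic to $\M$.
Moreover,
\begin{equation}
\label{eq:main}
d_H(\widehat\M,\M)\le\|\widehat X-\iota\|_\infty
\le C\sum_{k=1}^K|w_k|\bigl(h_k^4+h_k\eta_k+h_k^2\eta_1\bigr).
\end{equation}
\item \textup{(Numerical output.)} Let $\mathcal Z\subset\widehat\M_{h_1}$
be finite and nonempty, with fill distance
$\Delta=\sup_{z\in\widehat\M_{h_1}}\operatorname{dist}(z,\mathcal Z)$.
For $z\in\mathcal Z$, let the columns of $E(z)$ be an orthonormal basis of
the estimated normal space. Put $t_1(z)=0$ and $\varepsilon_1=0$, and
suppose that, for $k\ge2$,
\[
\|t_k(z)\|\le\Cloc h_k^2,\qquad
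\bigl\|E(z)^\top\widehat R_{h_k}(z+E(z)t_k(z))\bigr\|\le\varepsilon_k.
\]
Then $\mathcal P=\{z+E(z)\sum_kw_kt_k(z):z\in\mathcal Z\}$ satisfies
\[
d_H(\mathcal P,\M)\le d_H(\widehat\M,\M)
+C\sum_{k=1}^K|w_k|\varepsilon_k+3\Delta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The bandwidths considered by \citet{zhu2026} satisfy $h_K\to0$ and
$\max_k\eta_k/h_k\to0$, so they are eventually $\delta$-admissible. The
bound in that paper is \eqref{eq:main} with an additional term $h_1\eta_1$
in each summand. By (a), the fitted set does not depend on the precise
radius of the tube. For comparable scales, \eqref{eq:main} is
\eqref{eq:rate}. If sample averages are replaced by expectations, the same
proof gives the population statements, with $\eta_n=0$.
\end{remark}

\begin{corollary}[Sample size and oracle comparison]
\label{cor:rates}
Let $\sigma\to0$. Fix $0<a<a'$ with $[1/a',1/a]\subset\Lambda$, take all
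$h_k$ in $[a\sigma,a'\sigma]$, and use weights as in Theorem~\ref{thm:main}.
If $n\sigma^{d+2}/\log n\to\infty$, then eventually, with probability at
least $1-n^{-2}$,
\[
\frac{d_H(\widehat\M,\M)}
{\inf_{h\in[a\sigma,a'\sigma]}d_H(\widehat\M_h,\M)}
\le C\Bigl(\sigma^2+\frac{\eta_n(\sigma)}\sigma\Bigr)\longrightarrow0.
\]
If $n\ge(d+7)\sigma^{-(d+6)}\log(1/\sigma)$, then
$d_H(\widehat\M,\M)\le C\sigma^4$ on the same event.
\end{corollary}

\begin{corollary}[Uniform reach]
\label{cor:reach}
Consider STSP with the spectral projector as the estimated normal projector.
On the event of Theorem~\ref{thm:main}, $\widehat\M$ is $C^2$ and
$\operatorname{reach}(\widehat\M)\ge c_*$, where $c_*>0$ does not depend on
$n$, $\sigma$ or the bandwidths.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

Fourth-order recovery by geometric bias cancellation follows from the parity
of rescaled moments and from one near-identity equation. The estimator
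enters only through Proposition~\ref{prop:residual}. The sampling density
does not affect the weights because its first-order effect on the local mean
is tangential and is removed by the normal projection.

As in \citet{zhu2026}, the fitted sets are the branches near $\M$, and
finding these branches from arbitrary starting points is a separate problem.
We take $\sigma$ as known. We do not reprove the $C^2$ remainder bounds in
their population expansions, which the recovery theorem turns out not to
need, or their results on noise estimation and directional cancellation.

\appendix

\section{Proofs for the General Theory}
\label{app:general}

\subsection{Proof of Lemma~\ref{lem:fiber}}

\begin{proof}
By \eqref{eq:fiber-hyp}, $\|D\Phi_x-I\|\le2\alpha\le1/2$ on $U_x$. Hence
$y\mapsto y-\Phi_x(y)$ is $\frac12$-Lipschitz there. It maps the closed ball
of radius $2\|\Phi_x(y_0)\|$ about $y_0$ into itself, and this ball lies in
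the interior of $U_x$. So $\Phi_x$ has a zero $Z(x)$ in that interior. The
Lipschitz bound also gives $\|Z(x)-y\|\le2\|\Phi_x(y)\|$ on $U_x$, so the
zero is unique.

Next, $\|(I-\Pi)R\|\le2\alpha\|R\|\le\frac12\|R\|$, and therefore
\[
\|R\|\le2\|\Pi R\|=2\|\Pi\Phi_x\|\qquad\text{on }U_x.
\]
Thus $\Phi_x(y)=0$ if and only if $R(y)=0$ and $y$ lies on the fiber, which
proves (i). On the fiber we have $\Phi_x=R$, so the same display proves
(ii).

For (iii), uniqueness and the implicit function theorem show that $Z$ is as
smooth as $R$, $z$ and $\Pi$. Differentiating $\Phi_x(Z(x))=0$ along a unit
vector $e\in T_x\M$ gives
\[
D\Phi_x\,[DZ\,e-e]=(I-\Pi)(Dz\,e-e)+(D\Pi\,e)(Z-z)-DR\,e.
\]
Since $Q_xe=0$, we have $\|DR\,e\|\le\alpha$. Since also
$\|(D\Phi_x)^{-1}\|\le2$, the first-derivative bound follows. A second
differentiation bounds $D^2Z$ in terms of the stated quantities, because
$D^2\Pi$ occurs only applied to $Z-z$.
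\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Differentiating $P_xu_k(x)=0$ gives $\|P_xDu_k\|\le Ch_k^2$. The columns of
$DX_{h_k}$ are tangent to the fitted manifold, so
$\|Q_xDu_k\|=\|Q_xDX_{h_k}\|\le C_0h_k^2(1+\|Du_k\|)$. Hence
$\|Du_k\|\le Ch_k^2$ for small $h_K$.

Let $\pi$ be the nearest-point projection onto $\M$. It is $C^3$ near $\M$,
with $D\pi(x)=P_x$ for $x\in\M$. Put $R(y)=y-X_{h_k}(\pi(y))$. The zero set
of $R$ is $X_{h_k}(\M)$, and $R(y)\in N_{\pi(y)}\M$. Consequently, for small
$r$, \eqref{eq:fiber-hyp} holds with $\alpha=C(r+h_K^2)$. Fix $r_*$ with
$Cr_*\le1/8$.

(a) Apply Lemma~\ref{lem:fiber} with $r=r_*$, $z=X_{h_1}$ and
$y_0=X_{h_k}(x)$. As $u_k-u_1$ is normal,
\[
\Phi_x(y_0)=(Q_x-\Pi(x))(u_k(x)-u_1(x))=O(h_1^2h_k^2).
\]
Thus $Z_k=X_{h_k}+O(h_1^2h_k^2)=\iota+c(h_k,\sigma)b+O(h_k^4)$, and
\eqref{eq:weights} gives the error bound. The lemma also applies with
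$r=h_K$, and part (iii) then gives $\|DZ_k-D\iota\|\le Ch_K$. The embedding
follows from \eqref{eq:embedding}.

(b) Apply the lemma with $r=r_*$ and the same $R$ and $y_0$, but with
$z=\widehat X_{h_1}$ and the projector $\widehat\Pi$. Now
$\|\Phi_x(y_0)\|\le\varrho_1+C(h_1^2+s)h_k^2$. Write
$\widehat Z_k(x)=\widehat X_{h_k}(x')$ and put $y=X_{h_k}(x')\in U_x$. Since
$R(y)=0$ and $\widehat Z_k(x)$ lies on the fiber,
\[
\|\Phi_x(y)\|=\|(I-\widehat\Pi(x))(y-\widehat Z_k(x))\|\le\varrho_k.
\]
Comparing both $y$ and $y_0$ with the root of $\Phi_x$ yields
$\|\widehat Z_k(x)-X_{h_k}(x)\|\le3\varrho_k+2\varrho_1+C(h_1^2+s)h_k^2$.
Summing with the weights finishes the proof.
\end{proof}

\section{Proofs for the Two Estimators}
\label{app:estimators}

\subsection{Proof of Lemma~\ref{lem:parity}}

\begin{proof}
The function $\psi^\lambda$ has the parity of $\psi$. It is a test function
uniformly in $\lambda\in\Lambda$, since $\E e^{\lambda_+\|\zeta\|}<\infty$.
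Conditioning on the latent point gives
\[
\E\widehat A_\psi(y)=h^{-d}\int_\M
\psi^\lambda\Bigl(\frac{x'-y}h\Bigr)f(x')\,d\mathrm{vol}(x').
\]

Write $T=T_x\M$. By compactness there are a fixed $r_0>0$ and maps
$g:T\to N_x\M$, bounded in $C^4$ uniformly in $x$, with the following
property. The graph $\{x+t+g(t):\|t\|\le2r_0\}$ lies in $\M$ and contains
every point of $\M$ within distance $r_0$ of $x$. Here $g(0)=0$, $Dg(0)=0$
and $D^2g(0)=\II_x$. Take a smooth cutoff $0\le\chi\le1$ that equals one on
$\{\|t\|\le r_0\}$ and is supported in $\{\|t\|<2r_0\}$, and put
\[
\omega(t)=\chi(t)\,f(x+t+g(t))\sqrt{\det(I+Dg(t)^\top Dg(t))}.
\]
Then $\omega$ is uniformly bounded in $C^3$, with $\omega(0)=f(x)$ and
$\nabla\omega(0)=\nabla f(x)$.

For $-1\le s\le1$, define
\[
\Gamma(s,t)=t+\int_0^1Dg(ust)\,t\,du-s\beta,
\qquad
J(s)=\int_T\psi^\lambda(\Gamma(s,t))\,\omega(st)\,dt.
\]
If $x'=x+ht+g(ht)$, then $(x'-y)/h=\Gamma(h,t)$. The part of $\M$ removed by
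the cutoff contributes $O(h^{-d}e^{-r_0/h})$, so
\[
\E\widehat A_\psi(y)=J(h)+O(h^3).
\]

We have $\|\Gamma\|\ge\|P_x\Gamma\|\ge\|t\|-B$, and
$\|\partial_s^j\Gamma\|\le C(1+\|t\|)^{j+1}$ for $1\le j\le3$. Thus the
integrand of $J$ and its first three $s$-derivatives are bounded by
$C(1+\|t\|)^6e^{-\|t\|}$, and $J$ is uniformly bounded in $C^3[-1,1]$.

The key identity is $\Gamma(-s,-t)=-\Gamma(s,t)$. Substituting $t\mapsto-t$
in $J(-s)$ therefore shows that \emph{$J$ has the same parity as $\psi$}.
By Taylor's theorem, $J(h)=J(0)+O(h^2)$ in the even case and
$J(h)=hJ'(0)+O(h^3)$ in the odd case. The stated formulas follow from
$\Gamma(0,t)=t$ and $\partial_s\Gamma(0,t)=\frac12\II_x(t,t)-\beta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:residual}}

\begin{proof}
Write $\eta=\eta_n(h)$ and $e=h^2+\eta$, and omit the subscript $\lambda$
from $L,\tau,a,\gamma,\kappa$. Note that
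$D^l\widehat A_\psi=(-h)^{-l}\widehat A_{D^l\psi}$. Since $\Kn$ is $C^5$, the
components of $D^l\psi_j$, for $0\le j,l\le2$, are test functions of parity
$(-1)^{j+l}$. Below, $\psi$ ranges over this finite family.

\paragraph*{Concentration}
Let $\Omega$ be the set of pairs $(y,h)$ such that $h$ is $1$-admissible and
$\operatorname{dist}(y,\M)\le Bh^2$. For such a pair, the variables
$h^{-d}\psi((Y_i-y)/h)$ are bounded by $Ch^{-d}$. Their variance is also at
most $Ch^{-d}$, by Lemma~\ref{lem:parity} applied to the even test function
$\psi^2$. Bernstein's inequality \citep[Chapter~2]{boucheron2013} states
that an average of $n$ i.i.d.\ centered variables, bounded by $M$ and with
variance at most $V$, exceeds $t$ in absolute value with probability at most
$2\exp\{-nt^2/(2V+2Mt/3)\}$. As $\eta\le1$, it gives
\[
\mathbb P\{|\widehat A_\psi(y)-\E\widehat A_\psi(y)|>u\eta\}\le2n^{-u/C},
\qquad u\ge1.
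\]
On $\Omega$ we have $nh^{d+2}\ge1$, so $\widehat A_\psi$ and its expectation
are $Cn$-Lipschitz in $(y,h)$. The set $\Omega$ has an $n^{-2}$-net with at
most $Cn^{2D+2}$ points. Moving to the nearest net point changes these
functions by $O(1/n)=O(\eta)$, and changes $\eta$ by a bounded factor. A
union bound with a large fixed $u$ shows that, with probability at least
$1-n^{-2}$,
\begin{equation}
\label{eq:concentration}
|\widehat A_\psi(y)-\E\widehat A_\psi(y)|\le C\eta
\qquad\text{for all }(y,h)\in\Omega\text{ and all }\psi.
\end{equation}
We work on this event from now on.

\paragraph*{Leading coefficients}
Use orthonormal coordinates adapted to $T=T_x\M$ and $N_x\M$. For a
polynomial $\rho$ on $T$, put
$\bar\rho(v_T)=\E\rho(v_T-\lambda\zeta_T)$. Substituting $v=t+\lambda\zeta$
gives, for $\lambda>0$,
\begin{equation}
\label{eq:flat}
\int_T\rho(t)\,\psi^\lambda(t)\,dt
=\int_{\R^D}\bar\rho(v_T)\,\psi(v)\,\phi_\lambda(v_N)\,dv.
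\end{equation}
With $\rho=1$, this yields $\int_T\psi_0^\lambda=L$ and
$\int_T\psi_2^\lambda=L(\tau P_x+aQ_x)$. For a normal vector $\nu$, apply
\eqref{eq:flat} to $D\psi_1[\nu]$ and integrate by parts:
\[
\int_T\rho(t)\,D\psi_1^\lambda(t)[\nu]\,dt
=L\lambda^{-2}\,\E_\lambda\bigl[\bar\rho(v_T)\langle\nu,v_N\rangle v\bigr].
\]
Take $\rho=1$, and then $\rho=t_it_j$, for which
$\bar\rho=v_iv_j+\lambda^2\delta_{ij}$. Reflections of the coordinates give
\begin{equation}
\label{eq:flat-derivative}
\int_TD\psi_1^\lambda(t)\,dt=L\gamma Q_x,
\qquad
\int_Tt_it_j\,D\psi_1^\lambda(t)[\nu]\,dt
=L\gamma(\lambda^2+\kappa)\,\delta_{ij}\,\nu.
\end{equation}
In the first identity we also used that tangential derivatives integrate to
zero over $T$. For DR, the resulting identities extend to $\lambda=0$ by
continuity. Finally, $Q_x\psi_1^\lambda(t)=0$ for $t\in T$, by the
reflection $\zeta_N\mapsto-\zeta_N$, so the term containing $\nabla f$ in
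Lemma~\ref{lem:parity} is tangential.

Combining these facts with Lemma~\ref{lem:parity} and
\eqref{eq:concentration}, we obtain, at $y=x+h^2\beta$,
\begin{align}
m_0&=f(x)L+O(e),\qquad
m_2=f(x)L(\tau P_x+aQ_x)+O(e),\label{eq:m02}\\
-hDm_1&=f(x)L\gamma Q_x+O(e),\label{eq:dm1}\\
Q_xm_1&=hf(x)L\gamma\bigl\{\tfrac d2(\lambda^2+\kappa)H(x)-Q_x\beta\bigr\}
+O(h^3+\eta).\label{eq:m1}
\end{align}
Since $\eta\le h$, we also have $\widehat A_\psi=O(1)$ for even $\psi$ and
$\widehat A_\psi=O(h)$ for odd $\psi$.

\paragraph*{The spectral projector}
For DR, $\tau-a=\gamma>0$. For STSP, let $v'$ be $v$ with the coordinates
$v_1$ and $v_D$ exchanged. As $\Kn$ is radial,
\[
2L(\tau-a)=\int(v_1^2-v_D^2)\{\phi_\lambda(v_N)-\phi_\lambda(v_N')\}
\Kn(v)\,dv>0,
\]
because the first two factors have the same sign. By continuity, $\tau-a$ is
bounded below on $\Lambda$. For small $\delta$, \eqref{eq:m02} shows that
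$m_0$ is bounded below. Hence $\mu=O(h)$ and $S=\tau P_x+aQ_x+O(e)$.

The projector for the $q$ smallest eigenvalues is a smooth function of a
symmetric matrix wherever these eigenvalues are separated from the others.
Its derivatives are therefore bounded near the compact family of matrices
$\tau P_x+aQ_x$. Thus $\widehat Q_h$ and $\widehat R_h$ are $C^2$, and
$\widehat Q_h=Q_x+O(e)$. For DR, the $q$ smallest eigenvalues of $S-I$ are
$-\gamma+O(e)<0$.

\paragraph*{The residual}
Say that a field is of type I if it and its first two derivatives are of
orders $(1,1,h^{-2})$, and of type II if they are of orders
$(h,h^{-1},h^{-1})$. The bounds on even and odd moments show that $m_0$ and
$m_2$ are of type I and that $m_1$ is of type II. A product of two fields of
the same type is of type I, and a product of fields of different types is of
type II. Smooth functions with bounded derivatives preserve type I. Hence
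$1/m_0$, $S$ and $\widehat Q_h$ are of type I, while $\mu$ and
$\widehat Q_h\mu$ are of type II. This proves \eqref{eq:second}.

By the same bounds, together with \eqref{eq:m02} and \eqref{eq:dm1},
\[
D\widehat R_h=-\widehat Q_h\frac{hDm_1}{m_0}+O(h^2)=\gamma Q_x+O(e),
\]
which completes \eqref{eq:first}. At $y=x+c(h,\sigma)H(x)$, the braces in
\eqref{eq:m1} vanish. At this point, therefore,
\[
\widehat R_h=-hQ_x\mu-h(\widehat Q_h-Q_x)\mu
=O(h^4+h\eta)+O(h^2e)=O(h^4+h\eta).
\]
This is \eqref{eq:trial}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Work on the event of Proposition~\ref{prop:residual}, decreasing $\delta$
when needed. Put $e_h=h^2+\eta_n(h)\le2\delta^2$. At bandwidth $h$ we apply
Lemma~\ref{lem:fiber} with
\[
R=\widehat R_h/\gamma_{\sigma/h},\qquad r=Bh^2,\qquad
y_0=y_h(x):=x+c(h,\sigma)H(x).
\]
Since $R=\widehat Q_hR$, we have $P_xR=(\widehat Q_h-Q_x)R$. So
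\eqref{eq:first} gives the first two conditions in \eqref{eq:fiber-hyp} with
$\alpha=Ce_h$. Also $\|y_h(x)-x\|\le(B_0-1)h^2$. The trial-point condition
therefore holds as soon as $\|\Phi_x(y_h(x))\|<h^2/2$, and the root then
lies within $B_0h^2$ of $x$.

\paragraph*{Single scale}
Take $z=\iota$ and $\Pi(x)=Q_x$. By \eqref{eq:trial},
\[
\|\Phi_x(y_h(x))\|=\|R(y_h(x))\|\le C\{h^4+h\eta_n(h)\}\le C\delta h^2.
\]
The lemma gives a unique zero $\widehat X_h(x)$ on $x+N_x\M$ within $Bh^2$
of $x$, and it obeys the bound in (a). Every point of $\widehat\M_h$ lies on
the normal fiber of its nearest point in $\M$, so
$\widehat\M_h=\widehat X_h(\M)$. Lemma~\ref{lem:fiber}(iii) and
\eqref{eq:second} give
\begin{equation}
\label{eq:branch}
\|\widehat X_h-\iota\|_{C^1}\le Ce_h,\qquad \|\widehat X_h\|_{C^2}\le C.
\end{equation}
By \eqref{eq:embedding}, $\widehat X_h$ is an embedding. This proves (a).

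\paragraph*{Correspondence and recovery}
Both choices of the estimated normal projector are $C^1$ and satisfy
\begin{equation}
\label{eq:normals}
\|\Pi(x)-Q_x\|\le Ce_{h_1},\qquad \|D\Pi\|\le C.
\end{equation}
For $\Pi=\widehat Q_{h_1}\circ\widehat X_{h_1}$, this follows from
\eqref{eq:first}, \eqref{eq:second} and \eqref{eq:branch}. The geometric
normal projector is, in a chart, a smooth function of the full-rank matrix
$D\widehat X_{h_1}$, so in that case it follows from \eqref{eq:branch}.

Now take $h=h_k$, $z=\widehat X_{h_1}$ and this $\Pi$, with
$\alpha=C(e_{h_k}+e_{h_1})$. The vector $y_{h_k}(x)-z(x)$ is normal at $x$
and has length at most $2B_0h_k^2$. Hence
\[
\Phi_x(y_{h_k}(x))=R(y_{h_k}(x))+(Q_x-\Pi(x))(y_{h_k}(x)-z(x))
=O\bigl(h_k^4+h_k\eta_k+h_k^2\eta_1\bigr),
\]
which is $O(\delta h_k^2)$. The lemma gives a root $\widehat Z_k(x)$ with
\[
\|\widehat Z_k(x)-x-c(h_k,\sigma)H(x)\|
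\le C\bigl(h_k^4+h_k\eta_k+h_k^2\eta_1\bigr).
\]
This root is within $2B_0h_k^2\le\Cloc h_k^2$ of $z(x)$. It is the only
intersection there, because the ball of radius $\Cloc h_k^2$ about $z(x)$
lies in $U_x$. Summing with the weights \eqref{eq:weights} proves
\eqref{eq:main}.

Lemma~\ref{lem:fiber}(iii), \eqref{eq:branch} and \eqref{eq:normals} give
$\|\widehat Z_k-\iota\|_{C^1}\le C\delta^2$. Therefore
$\|\widehat X-\iota\|_{C^1}\le CW_0\delta^2$, and $\widehat X$ is an
embedding by \eqref{eq:embedding}. This proves (b).

\paragraph*{Numerical output}
Let $z=\widehat X_{h_1}(x)\in\mathcal Z$. The point $z+E(z)t_k(z)$ lies in
$U_x$ and on the fiber. By Lemma~\ref{lem:fiber}(ii), it is within
$4\varepsilon_k/\gamma_{\sigma/h_k}$ of $\widehat Z_k(x)$. The output at $z$
is thus within $C\sum_k|w_k|\varepsilon_k$ of $F(z)$, where
$F=\widehat X\circ\widehat X_{h_1}^{-1}$. By \eqref{eq:embedding}, $F$ is
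$3$-Lipschitz, so $d_H(F(\mathcal Z),\widehat\M)\le3\Delta$. The triangle
inequality proves (c).
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:rates} and~\ref{cor:reach}}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
All bandwidths in $[a\sigma,a'\sigma]$ are eventually $\delta$-admissible,
and \eqref{eq:main} gives
$d_H(\widehat\M,\M)\le C\{\sigma^4+\sigma\eta_n(\sigma)\}$. The distance
from $\widehat X_h(x)$ to $\M$ equals $\|\widehat X_h(x)-x\|$. Since
$c(h,\sigma)\ge d\sigma^2/2$, Theorem~\ref{thm:main}(a) gives, uniformly in
$h$,
\[
d_H(\widehat\M_h,\M)\ge\tfrac d2\|H\|_\infty\sigma^2
-C\{\sigma^4+\sigma\eta_n(\sigma)\}.
\]
Here $\|H\|_\infty>0$, because $\langle H(x),x\rangle\le-1$ at a point of
$\M$ farthest from the origin. The ratio bound follows. As $n/\log n$ is
increasing, the second sample-size condition implies
$\eta_n(\sigma)\le\sigma^3$ for small $\sigma$.
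\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reach}]
For STSP, $h_k/h_1\le\lambda_+/\lambda_-$. By \eqref{eq:second} and
\eqref{eq:branch},
\[
\|D^2\Pi\|_\infty\|\widehat Z_k-\widehat X_{h_1}\|_\infty
\le Ch_1^{-2}h_k^2\le C.
\]
Lemma~\ref{lem:fiber}(iii) now gives $\|\widehat X\|_{C^2}\le C$. Taylor's
theorem in graph coordinates for nearby points, and boundedness for distant
points, give
\[
\|\widehat X(x')-\widehat X(x)-D\widehat X(x)P_x(x'-x)\|\le C\|x'-x\|^2
\le4C\|\widehat X(x')-\widehat X(x)\|^2,
\]
where the last step is \eqref{eq:embedding}. By
\citet[Theorem~4.18]{federer1959}, a closed submanifold $\mathcal N$ has
reach at least $c_*$ if and only if
$\operatorname{dist}(y'-y,T_y\mathcal N)\le\|y'-y\|^2/(2c_*)$ for all
$y,y'\in\mathcal N$. The claim follows with $c_*=1/(8C)$.
\end{proof}

\end{document}
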